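\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\Is}{\operatorname{Is}}
\newcommand{\alg}{\operatorname{alg}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Simplicity for locally injective maps]{A direct proof of the
simplicity criterion for the $C^*$-algebra of a locally injective map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of K. Thomsen's necessary and sufficient condition
for simplicity of the $C^*$-algebra of a locally injective surjection, and
hence of the $C^*$-algebra of a one-sided subshift. The proof is carried
out on the given space. It uses one lemma on finite trees of preimages and
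the continuous functional calculus, and it needs neither a crossed product
description of the algebra nor an extension of the map to a local
homeomorphism. We also shorten the proof of Thomsen's theorem on Cartan
subalgebras.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof of the simplicity
criterion of K. Thomsen, Theorem 4.14 of \cite{Th1}. It concerns a
continuous map $\varphi$ of a compact metrizable space $X$ which is
surjective and locally injective, but not injective. Thomsen associated to
$\varphi$ a $C^*$-algebra $C^*_r(\Gamma_\varphi)$. He showed that it is
simple exactly when $X$ is covered by finitely many forward images of each
non-empty relatively open subset of a level set of one of the functions
$x\mapsto\#\varphi^{-k}(\varphi^k(x))$. The map need not be open, so all
surjective one-sided subshifts are included. The price is that the
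elements of the algebra are discontinuous functions on the groupoid
$\Gamma_\varphi$.

The proof in \cite{Th1} passes through the structure of the algebra. An
imprimitivity bimodule is used to exhibit an AH-subalgebra, the whole
algebra is identified with a crossed product of this subalgebra by an
endomorphism, and a simplicity theorem of Boyd, Keswani and Raeburn,
\cite{BKR}, is applied. Necessity comes from a limit of traces and a
dilation of the endomorphism. Later approaches enlarge the space. In
\cite{Th2} the map is extended to a local homeomorphism of the Gelfand
spectrum of the diagonal, and the two algebras are identified by the
theory of Exel and Vershik, \cite{EV}. Criteria for local homeomorphisms,
such as that of \cite{DS}, then apply, and must be translated back to $X$.
See \cite{CT} for the ideal structure obtained from this extension and
\cite{BHL} for more general covers. For subshifts, Dokuchaev and Exel,
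\cite{DE}, work with a partial action of a free group on the spectrum of
the diagonal. Their criterion also covers non-surjective shifts, which we
do not consider.

None of these constructions is needed for Thomsen's theorem. The value at
a point $x\in X$ of a product of generators is a finite sum indexed by
points in a tree of preimages of $\varphi^n(x)$, and this tree moves
continuously as long as its number of leaves does not change. This is
Lemma \ref{continuity}. It extends Lemma 3.7 of \cite{Th1} from the
equivalence relation of a single map to the whole groupoid, and it is this
extension which makes the crossed product unnecessary. Once it is known,
two classical devices turn any non-zero element of an ideal into an
invertible one. The first is to cut down near a point without short
periods, cf. \cite{Re1}, \cite{AS}, \cite{EV} and Lemma 2.15 of
\cite{Th1}. The second is to sum over preimages by a transfer operator,
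cf. \cite{EV} and \cite{Th2}. Necessity follows by looking at supports.

The proof occupies Sections \ref{trees} and \ref{simplicity}. The rest of
Section \ref{dynamics} derives the companion criteria of \cite{Th1}. The
last section, which is independent of the simplicity proof, treats the
other main result of \cite{Th1}, the existence of Cartan subalgebras. Our
proofs take only definitions from \cite{Th1}, and otherwise use basic
topology and $C^*$-algebra theory.

\section{The algebra of a semi \'etale groupoid}\label{prelim}

We recall the construction from \cite{Th1}. Let $G$ be a locally compact
Hausdorff groupoid with unit space $G^0$, range map $r$ and source map
$s$. We call a subset of $G$ a \emph{bisection} if $r$ and $s$ are
injective on it, and $G$ is \emph{semi \'etale} if it is covered by open
bisections. The closed set $G^0$ is then also open, because
$U\cap r^{-1}(U)\subseteq G^0$ for every bisection $U$.

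The bounded, compactly supported functions on $G$ form a $*$-algebra with
the operations
\begin{equation}\label{operations}
(ab)(\gamma)=\sum_{\gamma_1\gamma_2=\gamma}a(\gamma_1)b(\gamma_2),
\qquad a^*(\gamma)=\overline{a(\gamma^{-1})}.
\end{equation}
For $x\in G^0$, let $\pi_x(a)$ be the operator on $l^2(s^{-1}(x))$ with
matrix
\begin{equation}\label{matrix}
\left(a(\gamma\eta^{-1})\right)_{\gamma,\eta\in s^{-1}(x)} .
\end{equation}
The completion in the norm $\|a\|=\sup_x\|\pi_x(a)\|$ is denoted by
$B^*_r(G)$. We write $\alg^*G$ for the linear span of the finite products
of functions from $C_c(G)$, and $C^*_r(G)$ for its closure in $B^*_r(G)$.

Matrix entries are bounded by the norm. So by continuity every
$a\in B^*_r(G)$ gives a function on $G$ with $|a(\gamma)|\leq\|a\|$, such
that $\pi_x(a)$ has the matrix \eqref{matrix}. This function determines
$a$, and \eqref{operations} remains valid by matrix multiplication. In
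particular
\begin{equation}\label{faithful}
(a^*a)(x)=\sum_{s(\gamma)=x}|a(\gamma)|^2,\qquad x\in G^0 .
\end{equation}
Functions supported in $G^0$ act as diagonal matrices. Their norm is
therefore the supremum norm, their functional calculus is pointwise, and
for two such functions $f,g$ we have
\begin{equation}\label{module}
(fag)(\gamma)=f(r(\gamma))\,a(\gamma)\,g(s(\gamma)).
\end{equation}
All ideals below are closed and two-sided.

\section{Locally injective surjections}\label{dynamics}

Let $X$ be compact and metrizable, and let $\varphi:X\to X$ be continuous
and locally injective. In this section $\varphi$ is also surjective. For
$p,q\in\mathbb N=\{0,1,2,\dots\}$ put
$$
\Gamma^{p,q}=\left\{(x,p-q,y)\in X\times\mathbb Z\times X:\
\varphi^p(x)=\varphi^q(y)\right\}.
$$
The groupoid $\Gamma_\varphi$ is the union of these sets, with product
$(x,k,y)(y,k',z)=(x,k+k',z)$. In its topology each $\Gamma^{p,q}$ is
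compact and open, and carries the topology inherited from
$X\times\mathbb Z\times X$. It is semi \'etale, and we identify its unit
space $\Gamma^{0,0}$ with $X$. Thus $a(x)$ means $a(x,0,x)$.

Put $K_n=\bigcup_{p,q\leq n}\Gamma^{p,q}$. Then
$K_nK_m\subseteq K_{n+m}$, every compact set lies in some $K_n$, and
\begin{equation}\label{reach}
(x,k,y)\in K_n\quad\Longrightarrow\quad
|k|\leq n\ \text{ and }\ \varphi^n(x)=\varphi^{n-k}(y).
\end{equation}
Let $T_j\in C_c(\Gamma_\varphi)$ be the characteristic function of
$\Gamma^{j,0}$. When $f$ is a bounded function on $X$, it follows from
\eqref{operations} that $T_j^*fT_j$ is again a function on $X$, namely
\begin{equation}\label{transfer}
(T_j^*fT_j)(x)=\sum_{y\in\varphi^{-j}(x)}f(y).
\end{equation}
In particular the bounded function $N_j(x)=\#\varphi^{-j}(x)$ equals
$T_j^*T_j$, and so belongs to $C^*_r(\Gamma_\varphi)$. We shall need the
level sets
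$$
X_{k,l}=\left\{x:\ N_k(\varphi^k(x))=l\right\},\qquad
Z_{n,l}=\left\{x:\ N_{2n}(\varphi^n(x))=l\right\}.
$$

\subsection{Trees of preimages}\label{trees}

\begin{lemma}\label{lifting}
Let $w_i\to w$ in $X$, and assume that $N_k(w_i)=N_k(w)$ for all $i$. Let
$0\leq j\leq k$. For all large $i$ there is a bijection $y\mapsto y^{(i)}$
from $\varphi^{-j}(w)$ onto $\varphi^{-j}(w_i)$, such that $y^{(i)}\to y$
for each $y$.
\end{lemma}

\begin{proof}
Give the points $y\in\varphi^{-j}(w)$ disjoint open neighborhoods $V_y$,
on each of which $\varphi^j$ is injective. Points of $\varphi^{-j}(w_i)$
can only accumulate in $\varphi^{-j}(w)$ as $i\to\infty$. By compactness,
for large $i$ the sets $V_y$ therefore cover $\varphi^{-j}(w_i)$, and each
contains at most one of its points. It suffices to show that each contains
one. This point $y^{(i)}$ then converges to $y$, the only point of
$\varphi^{-j}(w)$ in $\overline{V_y}$.

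For $j=k$ this follows by counting. For $j<k$, use surjectivity to write
$y=\varphi^{k-j}(z)$ with $z\in\varphi^{-k}(w)$. The point
$\varphi^{k-j}(z^{(i)})$ of $\varphi^{-j}(w_i)$ converges to $y$, and so
lies in $V_y$ for large $i$.
\end{proof}

\begin{lemma}\label{continuity}
Let $b\in\alg^*\Gamma_\varphi$. For all large $n$, the restriction of $b$
to each of the sets $Z_{n,l}$ is continuous.
\end{lemma}

\begin{proof}
We may assume that $b=f_1f_2\cdots f_d$, where the $f_t$ are continuous
and supported in $K_p$. Let $n\geq pd$. For $w\in X$ consider the finite
tree of preimages
$$
F(w)=\left\{(y,j):\ 0\leq j\leq 2n,\ \varphi^j(y)=w\right\}.
$$
Let $x\in X$ and $w=\varphi^n(x)$. If $(x,0,x)=\gamma_1\cdots\gamma_d$
with all $\gamma_t\in K_p$, write $\gamma_1\cdots\gamma_t=(x,n-j_t,y_t)$.
This element is in $K_n$, so $(y_t,j_t)\in F(w)$ by \eqref{reach}. Hence
\begin{equation}\label{paths}
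b(x)=\sum\ \prod_{t=1}^d f_t\left(y_{t-1},\,j_{t-1}-j_t,\,y_t\right),
\end{equation}
where we sum over all sequences $(y_0,j_0),\dots,(y_d,j_d)$ in $F(w)$
which begin and end at $(x,n)$.

Now let $x_i\to x$ in $Z_{n,l}$, and put $w_i=\varphi^n(x_i)$. For large
$i$, Lemma \ref{lifting} with $k=2n$ gives bijections
$(y,j)\mapsto(y^{(i)},j)$ from $F(w)$ onto $F(w_i)$. They eventually take
$(x,n)$ to $(x_i,n)$, since $\varphi^n$ is injective near $x$. For
$(y,j),(z,j')\in F(w)$ the elements $(y^{(i)},j-j',z^{(i)})$ lie in
$\Gamma^{j,j'}$ and converge there to $(y,j-j',z)$. So the sum
\eqref{paths} for $b(x_i)$ converges, term by term, to the sum for $b(x)$.
\end{proof}

\subsection{Simplicity of $C^*_r(\Gamma_\varphi)$}\label{simplicity}

Let us say that a set $E\subseteq X$ \emph{sweeps} $X$ when
$\bigcup_{j=0}^m\varphi^j(E)=X$ for some $m\in\mathbb N$.

\begin{thm}[Theorem 4.14 of \cite{Th1}]\label{main}
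Let $\varphi$ be surjective and not injective. The following are
equivalent:
\begin{enumerate}
\item[1)] $C^*_r(\Gamma_\varphi)$ is simple.
\item[2)] Every non-empty set of the form $U\cap X_{k,l}$, with
$U\subseteq X$ open and $k,l\in\mathbb N$, sweeps $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $A=C^*_r(\Gamma_\varphi)$.

1) $\Rightarrow$ 2): Let $E=U\cap X_{k,l}\neq\emptyset$. Since $N_k\in A$
has finite spectrum, the characteristic function $e$ of $N_k^{-1}(l)$ is
in $A$. Choose $g\in C(X)$ which vanishes off $U$, but not everywhere on
$E$. Then $a=gT_ke$ is a non-zero element of $A$, and $a(\gamma)=0$ unless
$r(\gamma)\in E$. By simplicity there are finitely many
$u_i,v_i\in\alg^*\Gamma_\varphi$ with $\|1-\sum_iu_iav_i\|<1$. Choose $n$
such that all the $u_i$ are supported in $K_n$. For each $x\in X$ one of
the numbers $(u_iav_i)(x)$ is non-zero, so $K_n$ contains an element with
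range $x$ and source in $E$. By \eqref{reach},
$\varphi^n(x)\in\bigcup_{j=0}^{2n}\varphi^j(E)$. As $\varphi^n$ is
surjective, $E$ sweeps $X$.

2) $\Rightarrow$ 1): By surjectivity,
$U\cap Z_{n,l}=\varphi^n(\varphi^{-n}(U)\cap X_{2n,l})$, and the image
under $\varphi^n$ of a sweeping set is sweeping. Thus every non-empty
relatively open subset of $Z_{n,l}$ sweeps $X$.

Let $I\neq\{0\}$ be an ideal in $A$. By \eqref{faithful} there are a
positive $a\in I$ and a point $x_0\in X$ with $a(x_0)=3$. Choose a
self-adjoint $b\in\alg^*\Gamma_\varphi$ with $\|a-b\|<1$. Take $n$ so
large that $b$ is supported in $K_n$ and Lemma \ref{continuity} applies,
and let $Z$ be the set $Z_{n,l}$ containing $x_0$. Then
$E=\{x\in Z: b(x)>2\}$ contains $x_0$ and is open in $Z$, so it sweeps
$X$.

\emph{There is a point $x_1\in E$ such that
$x_1,\varphi(x_1),\dots,\varphi^n(x_1)$ are distinct.} Otherwise the
identity $\varphi^{n+n!}=\varphi^n$ holds on $E$, hence on all forward
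images of $E$, and hence on $X$. Since $\varphi^n$ is surjective this
makes $\varphi^{n!}$ the identity map, which is impossible because
$\varphi$ is not injective.

It follows that no element of the compact set $K_n\setminus X$ has both
range and source equal to $x_1$. There is therefore an open neighborhood
$V$ of $x_1$ such that no element of $K_n\setminus X$ has both range and
source in $V$. Choose a continuous $g:X\to[0,1]$ which vanishes off $V$
and has $g(x_1)=1$. By \eqref{module} the element $c=gbg$ of $A$ is a real
function on $X$, namely $c(x)=g(x)^2b(x)$. Since $\|c-gag\|<1$, the image
of $c$ in $A/I$ has norm less than $1$. By functional calculus the
non-negative function
$$
f=\max(c-1,0)
$$
therefore belongs to $I$. We have $f\geq1$ on the set
$E'=\{x\in Z:c(x)>2\}$, which contains $x_1$ and is open in $Z$. Choose
$m$ with $\bigcup_{j=0}^m\varphi^j(E')=X$. By \eqref{transfer} the element
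$$
\sum_{j=0}^m T_j^*fT_j\ \in\ I
$$
is a function on $X$ which is at least $1$ everywhere. It is invertible,
and so $I=A$.
\end{proof}

\subsection{Simplicity of $C^*_r(R_\varphi)$}

The same argument applies to the open subgroupoid
$R_\varphi=\bigcup_n\Gamma^{n,n}$.

\begin{thm}[Theorem 4.15 of \cite{Th1}]\label{relation}
Let $\varphi$ be surjective. Then $C^*_r(R_\varphi)$ is simple if and only
if every non-empty set $E=U\cap X_{k,l}$, with $U$ open, satisfies
$\varphi^m(E)=X$ for some $m$.
\end{thm}

\begin{proof}
Let $S_m$ be the characteristic function of $\Gamma^{m,m}$. Choose
finitely many real $g_i\in C(X)$ with $\sum_ig_i^2=1$, such that
$\varphi^m$ is injective on the support of each $g_i$. For a bounded
function $f$ on $X$, the element $\sum_ig_iS_mfS_mg_i$ is the function on
$X$ given by
\begin{equation}\label{transfer2}
x\ \mapsto\sum_{\varphi^m(y)=\varphi^m(x)}f(y).
\end{equation}

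Assume that $C^*_r(R_\varphi)$ is simple. With $f=1$ and $m=k$ we see that
it contains $N_k\circ\varphi^k$, and hence the characteristic function $e$
of $X_{k,l}$. Repeat the first half of the proof of Theorem \ref{main}
with $a=ge$. The $u_i$ are now supported in some $\Gamma^{n,n}$, so we
obtain $\varphi^n(x)\in\varphi^n(E)$ for all $x$, i.e. $\varphi^n(E)=X$.

Conversely, when $b\in\alg^*R_\varphi$ only terms with all $j_t=n$
contribute to \eqref{paths}. Lemma \ref{lifting} is then needed only for
$j=k=n$, so for large $n$ the function $b$ is continuous on each
$X_{n,l}$. Repeat the second half of the proof with $Z$ the set $X_{n,l}$
containing $x_0$. We can take $x_1=x_0$, since $R_\varphi$ has trivial
isotropy. This gives a non-negative function $f\in I$ which is at least
$1$ on a non-empty relatively open set $E'\subseteq X_{n,l}$. When
$\varphi^m(E')=X$, the function \eqref{transfer2} is an invertible element
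of $I$.
\end{proof}

\subsection{Subshifts}

Let $S$ be a closed set of one-sided sequences in a finite alphabet, with
$\sigma(S)=S$ for the shift $\sigma$. Write $\Gamma_S$ and $R_S$ for the
groupoids of $\sigma:S\to S$. By Theorem 4.18 of \cite{Th1},
$C^*_r(\Gamma_S)$ is the Carlsen-Matsumoto algebra $\mathcal O_S$ of
\cite{C}; we neither use nor reprove this identification. For a word $u$
and a set $F$ of words of the same length as $u$, the set
$$
C(u;F)=\left\{uy\in S:\ vy\in S\ \text{for all}\ v\in F\right\}
$$
is called a \emph{generalized cylinder}.

\begin{thm}[Theorems 4.20 and 4.21 of \cite{Th1}]\label{shift}
Let $S$ be infinite. Then $C^*_r(\Gamma_S)$ is simple if and only if every
non-empty generalized cylinder sweeps $S$. The algebra $C^*_r(R_S)$ is
simple if and only if every non-empty generalized cylinder is mapped onto
$S$ by a power of $\sigma$.
\end{thm}

\begin{proof}
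If $\sigma$ were injective there would, by compactness, be an $n$ such
that each letter of a point in $S$ is determined by the next $n$ letters.
The number of words of a given length would then be bounded, and $S$ would
be finite. So Theorems \ref{main} and \ref{relation} apply, and it remains
to compare generalized cylinders with the sets $U\cap S_{k,l}$.

For $y\in S$, let $P(y)$ be the set of words $v$ of length $k$ with
$vy\in S$. Let $x=uy\in S$, where $u$ has length $k$, and put $l=\#P(y)$,
so that $x\in S_{k,l}$. Since $S$ is closed, $P(y')\subseteq P(y)$
whenever $y'$ begins with a sufficiently long prefix $w$ of $y$. For such
$w$,
$$
\left\{x'\in S_{k,l}:\ x'\ \text{begins with}\ uw\right\}
=C\left(uw;\{vw:v\in P(y)\}\right).
$$
These sets form a neighborhood base at $x$ in $S_{k,l}$, and they lie in
$C(u;F)$ whenever $x$ does. Thus every non-empty set of either kind
contains a non-empty set of the other kind.
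\end{proof}

\section{Cartan subalgebras}

Let $G$ again be any semi \'etale groupoid, and put $A=C^*_r(G)$,
$$
\Is G=\{\gamma\in G:\ r(\gamma)=s(\gamma)\},\qquad
D'_G=\{a\in A:\ a\ \text{vanishes off}\ \Is G\}.
$$
A \emph{Cartan subalgebra}, cf. \cite{Re2}, is a maximal abelian
subalgebra which contains an approximate unit, is the range of a faithful
conditional expectation, and whose normalizers generate the algebra. We
follow the outline of \cite{Th1}; see \cite{BNRSW} for the \'etale case.
The saving comes from the following short proof, which replaces the
decomposition of products and the pointwise multipliers in Lemmas 2.7,
2.11 and 2.12 of \cite{Th1}.

\begin{lemma}\label{diagonal}
If $a\in A$, then $a|_{G^0}\in A$.
\end{lemma}

\begin{proof}
Restriction to $G^0$ is a contraction. By a partition of unity we may
therefore assume that $a$ is a product of continuous functions supported
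in compact bisections. Then $a$ vanishes off a compact bisection $K$. The
compact sets $K\cap G^0$ and $r(K\setminus G^0)$ are disjoint. If
$g\in C_c(G^0)$ is $1$ on the first and $0$ on the second, then
$a|_{G^0}=ga$.
\end{proof}

\begin{thm}[Theorem 2.23 of \cite{Th1}]\label{cartan}
If the isotropy groups of $G$ are abelian and $\Is G\setminus G^0$ is
discrete, then $D'_G$ is a Cartan subalgebra of $C^*_r(G)$.
\end{thm}

\begin{proof}
By \eqref{module}, $D'_G$ is the commutant of $C_c(G^0)$ in $A$, and
$C_c(G^0)$ contains an approximate unit for $A$. By \eqref{operations},
$D'_G$ is abelian. Since it contains $C_c(G^0)$ it is maximal abelian. Let
$u\in C_c(G)$ be supported in a bisection and let $d\in D'_G$. Then
$u^*du$ vanishes except at elements $\mu^{-1}\gamma\mu$ with
$\gamma\in\Is G$, so $u^*du\in D'_G$, and likewise $udu^*\in D'_G$. Such
functions $u$ generate $A$.

It remains to find the expectation. Let $H$ be the subgroupoid consisting
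of $G^0$ and those $\gamma\in\Is G$ for which $1_{\{\gamma\}}\in A$. Every
$d\in D'_G$ vanishes off $H$. Indeed, suppose that $d(\gamma)=1$ with
$\gamma\notin G^0$. Choose $u\in C_c(G)$ with $u(\gamma)=1$, supported in
a bisection which meets $\Is G$ only in $\gamma$. Then
$(u^*d)|_{G^0}=1_{\{s(\gamma)\}}$ lies in $A$ by Lemma \ref{diagonal}, and
hence so does $u1_{\{s(\gamma)\}}=1_{\{\gamma\}}$.

For $b\in\alg^*G$, put $Q(b)=b|_H$. As $\Is G\setminus G^0$ is closed and
discrete, $Q(b)$ differs from $b|_{G^0}$ at only finitely many points, all
in $H\setminus G^0$. Thus $Q(b)\in D'_G$. By \eqref{matrix},
$\pi_x(Q(b))$ is the block diagonal part of $\pi_x(b)$ for the partition
of $s^{-1}(x)$ given by the equivalence relation $\gamma\eta^{-1}\in H$.
So $Q$ extends to a positive contraction $A\to D'_G$, still given by
restriction to $H$. The elements of $D'_G$ are block diagonal, so $Q$ is a
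conditional expectation onto $D'_G$. It is faithful by \eqref{faithful}.
\end{proof}

\begin{remark}
One cannot take $H=\Is G$, as is done in the proof of Lemma 2.21 in the
arXiv text of \cite{Th1}. For the full shift on two letters every element
of $A$ is continuous, but the restriction of $T_1$ to $\Is G$ is not.
\end{remark}

\begin{cor}[Cf. Theorems 4.2 and 4.22 of \cite{Th1}]
Let $\varphi$ be a continuous, locally injective map of a compact
metrizable space with finitely many periodic points of each period, for
instance a one-sided subshift. Then $D'_{\Gamma_\varphi}$ is a Cartan
subalgebra of $C^*_r(\Gamma_\varphi)$.
\end{cor}

\begin{proof}
The isotropy groups are subgroups of $\mathbb Z$. For $p\neq q$ the
equation $\varphi^p(x)=\varphi^q(x)$ has finitely many solutions, so
$\Is\Gamma_\varphi\setminus X$ meets each of the open sets $\Gamma^{p,q}$
in a finite set. Apply Theorem \ref{cartan}.
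\end{proof}

\end{document}
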